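# Sharp mixing and cutoff on Coxeter interchange graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckland, Kolesnik, Mitchell and Przybyłowski showed that the interchange walk on Coxeter tournaments with a given score mixes in $O(n^3\log n)$ steps in types $B_n$ and $D_n$, and in $O(n^4\log n)$ steps in type $C_n$. We show that the worst-case mixing time is $\Theta(n^3\log n)$ in every classical type. For all scores in the bulk of the permutahedron, we show that the mixing time is $\Theta(n^2\log n)$, with cutoff. The second result is new even for ordinary regular tournaments.

## 1. Introduction

Let $\Phi$ be one of the root systems
$$A_{n-1}=\{\mathbf e_i-\mathbf e_j\},\quad D_n=\{\pm\mathbf e_i\pm\mathbf e_j\},\quad B_n=D_n\cup\{\pm\mathbf e_i\},\quad C_n=D_n\cup\{\pm2\mathbf e_i\},$$
where $i\ne j$. A *Coxeter tournament* is a set $x\subset\Phi$ containing exactly one root from each pair $\pm\alpha$. Its *score* is $\frac12\sum_{\alpha\in x}\alpha$. Scores lie in the permutahedron $\Pi=\sum_{\alpha>0}[-\alpha/2,\alpha/2]$, which is the convex hull of the Weyl orbit of $\rho=\frac12\sum_{\alpha>0}\alpha$.

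Fix a score $\mathbf s$. Let $\Omega$ be the set of tournaments ("states") with this score, and let $\mu$ be the uniform law on $\Omega$. A *generator* of $x$ is a set of three roots of $x$ with sum zero. It is a *clover* if it contains a root $\pm2\mathbf e_i$, and a *triangle* otherwise. Thus the neutral pairs of [1] count as triangles.

The *interchange graph* joins $x$ to each state $y$ obtained by reversing (negating) a generator. The edge has weight $w_{xy}=2$ for a clover and $w_{xy}=1$ for a triangle. The graph is regular of weighted degree $d=(|\rho|^2-|\mathbf s|^2)/2=O(n^3)$ [2], and it is connected with diameter $O(n^2)$ [1]. We assume $d\ge1$.

Let $t_{\rm mix}(\varepsilon)$ and $t_{\rm rel}$ be the total variation mixing time and the relaxation time of the lazy simple random walk. Put $t_{\rm mix}=t_{\rm mix}(1/4)$.

### Previous results

In type $A$, Kannan, Tetali and Vempala [3] proved rapid mixing for near-regular scores, and McShine [4] proved $t_{\rm mix}=O(n^3\log n)$ for all scores. The main theorem of [1] gives:

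- $t_{\rm mix}=O(d\log n)$ in types $A$, $B$ and $D$;
- $t_{\rm mix}=O(\gamma d\log n)$ in type $C$, where the "crystal degree" $\gamma$ can be of order $n$.

A lower bound $\Omega(n^3)$ for special scores is due to Sarkar (see [1, §7]). I know of no later improvement of these bounds.

### New results

**Theorem 1.** In all four types and for every score, $t_{\rm mix}=O(d\log n)$ and $t_{\rm rel}=O(d)$, with absolute constants. In each type, $\max_{\mathbf s}t_{\rm mix}=\Theta(n^3\log n)$.

**Theorem 2.** Fix $\delta\in(0,1)$ and $\varepsilon\in(0,1/2)$. In all four types, uniformly over scores $\mathbf s\in(1-\delta)\Pi$, as $n\to\infty$,
$$t_{\rm mix}(\varepsilon)=\Theta(n^2\log n),\qquad t_{\rm rel}=\Theta(n^2),\qquad t_{\rm mix}(\varepsilon)-t_{\rm mix}(1-\varepsilon)=O(n^2\log\log n).$$
In particular, the walk has cutoff.

Theorem 1 removes the factor $\gamma$, which was thought in [1, §7] to reflect a genuine obstacle. Theorem 2 gains a further factor $n$ in every type, including type $A$. It covers, for example, all scores with $\|\mathbf s\|_\infty\le n/5$. Since $d=\Theta(n^3)$ on $(1-\delta)\Pi$, it also disproves the general lower bound $t_{\rm mix}=\Omega(d)$ suggested in [1, §7].

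**Credit for methods.** The local structure and the coupling in §2 are adapted from [1]. Using a coupling to differentiate a convex functional follows Conforti [5]. Averaging over subsystems of bounded size is in the spirit of Caputo [6]. The final passage to cutoff is the varentropy argument of Salez [7] and Pedrotti and Salez [8].

### Continuous time and quoted facts

Let $X_t$ be the chain with generator $Lu(x)=\sum_yw_{xy}(u(y)-u(x))$. Write $P_t=e^{tL}$, let $\lambda$ be the spectral gap, and let $f_t=P_t(x_0,\cdot)$ for an arbitrary start $x_0$. Then $t_{\rm rel}=2d/\lambda$. We use three known facts.

**(F1)** In type $A$, two states at distance two have exactly two common neighbours [1, §5.1].

**(F2)** For adjacent $x,y$,
$$\Big|\log\frac{f_t(y)}{f_t(x)}\Big|\le3+3\log d+3\log\Big(1\vee\frac{\rm diam}{4dt}\Big)$$
[8, §3.2]. This is $O(\log n)$ for $t\ge1/n$.

**(F3)** If $H$ and $\mathcal V$ are the mean and variance of $\log(f/\mu)$ under a law $f$, then $H\le(1+\sqrt{\mathcal V})/(1-\|f-\mu\|_{TV})$ [7, Lemma 8].

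Let $D(t)$ and $D^{\rm lazy}(k)$ be the worst-case distances from $\mu$ in continuous and lazy discrete time. Then
$$D^{\rm lazy}(k+j)\le C\,D(k/2d)+Ce^{-j\lambda/2d},\qquad D(t)\le D^{\rm lazy}(k)+\mathbb P({\rm Poi}(2dt)<k).\tag{1}$$
The second bound is Poissonization. For the first, the mass function of ${\rm Bin}(k,1/2)$ is at most $C$ times that of ${\rm Poi}(k/2)$. (Condition two independent ${\rm Poi}(k/2)$ variables to have sum $k$.) So the lazy law at step $k$ is at most $Cf_{k/2d}$. After removing mass at most $CD(k/2d)$, it is at most $C\mu$. Now apply the usual $L^2$ bound for $j$ more steps.

## 2. Local structure and dissipation

### Vertices and players

Put $V=\{\mathbf e_i\}$ in type $A$, $V=\{\pm\mathbf e_i\}$ in types $C$ and $D$, and $V=\{0\}\cup\{\pm\mathbf e_i\}$ in type $B$. The *player* of the vertex $\pm\mathbf e_i$ is $i$. The vertex $0$ has its own player $0$.

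For vertices $a,b$ with different players, write $a\to b$ if $a-b\in x$. A triangle is then a directed cycle $a\to b\to p\to a$ on three different players, written $abp$. On any set of vertices with distinct players, $x$ induces an ordinary tournament. Each root lies in $O(n)$ generators, and two distinct generators share at most one root.

In types $B$, $C$ and $D$, the two roots of $x$ supported on a pair $\{i,j\}\subset[n]$ have half-sum $x_{ij}\in\{\pm\mathbf e_i,\pm\mathbf e_j\}$. Say that $i$ *owns* the pair if $x_{ij}=\pm\mathbf e_i$. Three nonzero players carry:

- one triangle, if ownership is cyclic;
- two triangles, if one player owns two of the pairs with opposite signs;
- no triangle otherwise.

In the second case, the state lies on a 4-cycle formed by states $U_\pm,W_\pm$. For a suitable labelling $i,j,l$ of the players and a fixed $v=\pm\mathbf e_l$, these are
$$U_\sigma:\ (x_{ij},x_{il},x_{jl})=(\sigma\mathbf e_i,-\sigma\mathbf e_i,v),\qquad W_\tau:\ (x_{ij},x_{il},x_{jl})=(\tau\mathbf e_j,v,-\tau\mathbf e_j).$$
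The edge $U_\sigma W_\tau$ reverses $\{\sigma\mathbf e_i-\tau\mathbf e_j,\ -\sigma\mathbf e_i-v,\ v+\tau\mathbf e_j\}$.

In type $C$, clovers at $i$ join both $U_\pm$ to a single state $U_0$, and clovers at $j$ join both $W_\pm$ to a single state $W_0$. These six states and eight edges form a *crystal*. We call its four triangle edges *locked*. A locked edge lies in exactly one crystal. All other edges, including all clover edges, are *unlocked*.

### Cells

A *cell* is a crystal or one of the following *squares*.

- **(S1)** Two disjoint generators, reversed in either order.
- **(S2)** Two triangles $abp$ and $abv$ on four players. The square consists of the four tournaments on $\{a,b,p,v\}$ with the same out-degrees. Reversing $abv$ replaces the triangle $abp$ by $vbp$ if $p\to v$, and by $avp$ otherwise.
- **(S3)** In types $B$ and $D$, the 4-cycle formed by $U_\pm,W_\pm$.
- **(S4)** A clover $\{2a,b-a,-b-a\}$ and a triangle $\{b-a,a-p,p-b\}$, when $-a-p\in x$. The opposite edges reverse $\{2a,p-a,-p-a\}$ and $\{a+b,p-b,-a-p\}$.

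Any two edges at a common state lie in exactly one cell (compare [1, §5]). Indeed, the pairs not listed above occur only in type $C$. They are two triangles on the same players, two clovers sharing a root $2a$, and the pair in (S4) with $a+p\in x$. These are exactly the pairs that meet in a crystal.

Opposite edges of a square have equal weights. Opposite triangle edges have the same players, except in (S2).

### A chain on oriented edges

Write $e=(e^-,e^+)$ for an oriented edge. Define rates $q(e,e')$ as follows.

1. In a square $x,y,y',x'$, the edge $(x,y)$ jumps to $(x',y')$ at rate $w_{xx'}$.
2. An unlocked edge $(x,y)$ jumps to $(y,x)$ at rate $w_{xy}$.
3. In a crystal, each of the following jumps has rate 1, and so does the same jump with both edges reversed:
$$(U_\sigma,W_\tau)\to(U_0,U_\pm),\ (W_\pm,W_0);\qquad(U_0,U_\sigma)\to(U_{-\sigma},W_\pm);\qquad(W_\tau,W_0)\to(U_\pm,W_{-\tau}).$$

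Each endpoint moves with generator $L$. Also, the measure $(w_e)$ is invariant. Rules 1 and 2 are reversible for it, and under rule 3 every oriented edge of the crystal has inflow and outflow 4.

For $f>0$ put $r_e=f(e^+)/f(e^-)$. Let $\varphi$ be smooth and convex on $(0,\infty)$. If $\partial_tf=Lf$, then
$$-\frac d{dt}\sum_ew_ef(e^-)\varphi(r_e)=\sum_{e\ne e'}w_eq(e,e')f(e'^-)\big[\varphi(r_{e'})-\varphi(r_e)-\varphi'(r_e)(r_{e'}-r_e)\big].\tag{2}$$
To see this, let $F_e=(f(e^-),f(e^+))$ and $\Theta(a,b)=a\varphi(b/a)$. Then $\dot F_e=\sum_{e'}q(e,e')(F_{e'}-F_e)$. Invariance gives $\sum w_eq(e,e')(\Theta(F_{e'})-\Theta(F_e))=0$. Subtracting the chain rule from this identity gives (2).

We use two such functionals:
$$\Psi=\sum_ew_ef(e^-)(r_e-1)^2,\qquad \mathcal E=\sum_ew_ef(e^-)(\sqrt{r_e}-1)^2.$$
Denote their dissipations (2) by $J$ and $G$. The bracket in (2) is $(r_{e'}-r_e)^2$ for $J$, and $(\sqrt{r_{e'}}-\sqrt{r_e})^2/\sqrt{r_e}$ for $G$. Write $J_{\mathcal C}$ and $G_{\mathcal C}$ for the terms that a cell $\mathcal C$ contributes through rule 1 or 3. All terms are nonnegative.

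For a probability vector $f$, the Poincaré inequality applied to $\sqrt f$ gives
$$\|f-\mu\|_{TV}^2\le1-\Big(\sum\sqrt{f\mu}\Big)^2\le\frac{\mathcal E}{2\lambda}\le\frac{\Psi}{2\lambda}.\tag{3}$$

## 3. Proof of Theorem 1

**Proposition 3.** There is an absolute constant $C$ such that $\Psi\le CJ$ for every $f>0$.

*Proof.* Orient an edge $e=xy$ so that $r=f(y)/f(x)\ge1$, and put
$$\psi(e)=f(x)(r-1)^2,\qquad k(e)=f(y)(r-1)^2\ge\psi(e).$$
Then $\sum\psi(e)\le\Psi\le4\sum\psi(e)$. Rule 2 gives $\sum_{e\text{ unlocked}}k(e)\le J$. It remains to bound the locked edges, so we work in type $C$.

**Step 1: one edge controls a crystal.** Let $e_0$ be any locked edge of a crystal $\mathcal C$. We claim that every locked edge $e$ of $\mathcal C$ satisfies
$$\psi(e)\le16J_{\mathcal C}+6\min\Big\{\psi(e_0),\sum_{\text{clovers }e'\text{ of }\mathcal C}\psi(e')\Big\}.\tag{4}$$
By symmetry, assume that $e=(U_\sigma,W_\tau)$ has ratio $r\ge1$. Let $r^*$ be the ratio of $(W_\tau,W_0)$. For the ratio $r'$ of each of the four edges $(U_\pm,W_\pm)$, rule 3 gives
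$$J_{\mathcal C}\ge f(W_\tau)(r^*-r')^2\ge f(U_\sigma)(r^*-r')^2.$$
If $\psi(e)>16J_{\mathcal C}$, all five ratios therefore lie within $(r-1)/2$ of $r$. In particular $f(U_{-\sigma})\ge\frac23f(U_\sigma)$. Each of the five edges then has $\psi\ge\psi(e)/6$, which proves (4).

**Step 2: choosing that edge.** Both ends of $U_\sigma W_\tau$ contain the root $\alpha=\sigma\mathbf e_i+\tau\mathbf e_j$. Put
$$m_\alpha=\#\{p=\pm\mathbf e_h:\ h\notin\{i,j,l\},\ \ p-\sigma\mathbf e_i\in x,\ \ -p-\tau\mathbf e_j\in x\}.$$
This number is the same for all states $x$ of the crystal. When $\alpha\in x$, it counts the triangles through $\alpha$ whose third player is not $l$.

Suppose all four $m_\alpha$ vanish. Then neither $i$ nor $j$ owns a pair with an outside player $h$. For example, $x_{ih}=-\sigma\mathbf e_i$ together with either root of $x$ on $\{j,h\}$ would contribute to some $m_\alpha$. Hence the clovers of this crystal lie in no other crystal. By (4), all such crystals together contribute $O(J)$.

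In every other crystal, choose $\alpha$ maximizing $m=m_\alpha\ge1$, and let $e_{\mathcal C}$ be the corresponding edge. Each of the $m$ triangles spans a square (S1) with $e_{\mathcal C}$. Reversing $\alpha$ makes ownership on $\{i,j,l\}$ cyclic, so the edge opposite $e_{\mathcal C}$ is unlocked.

**Step 3: transfer across a square.** Orient $e_{\mathcal C}=(x,y)$ so that its ratio $r$ is at least 1. Let $(x',y')$ be the opposite edge in one of these squares, with ratio $r'$. For $0<\eta\le1/2$,
$$\psi(xy)\le4J_\square+4\eta^{-1}k(x'y')+4\eta\,\psi(yy').\tag{5}$$
There are three cases.

- If $r'-1\le(r-1)/2$, use $J_\square\ge f(x)(r-r')^2$.
- If $r'-1>(r-1)/2$ and $f(y')\ge\eta f(x)$, then $k(x'y')\ge\eta\psi(xy)/4$.
- If $f(y')<\eta f(x)$, then $\psi(yy')\ge f(y)^2/(4\eta f(x))\ge\psi(xy)/(4\eta)$.

**Step 4: congestion.** Average (5) over the $m$ squares, and sum over crystals. We check that each square or edge receives bounded total weight in each of its roles.

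A square is used at most four times.

Consider an edge in the role $x'y'$. There are three choices of $\{i,j\}$, and each determines $\alpha$. It also determines $m$, because the count $m_\alpha$ evaluated at $x'$ equals $m-1$. The edge $e_{\mathcal C}$ is recovered by reversing one of $m_{-\alpha}+1\le m+1$ triangles through $-\alpha$. This is where maximality is used. The total weight is at most $3(m+1)/m\le6$.

Consider an edge in the role $yy'$. There are six choices of $(y,\alpha)$. The state $y$ has exactly $m+1$ triangles through $\alpha$, one of which has third player $l$. So $m$ is determined, and $l$ has at most $m+1$ possible values. Since $(y,\alpha,l)$ determines $e_{\mathcal C}$, the total weight is at most 12.

Together with (4), this gives $\Psi\le C\eta^{-1}J+C\eta\Psi$. Take $\eta$ to be a small absolute constant. ∎

**Upper bounds.** Proposition 3 gives $\Psi(P_tf)\le e^{-t/C}\Psi(f)$. Applying this to 1 plus a small multiple of an eigenfunction gives $\lambda\ge1/(2C)$. By (F2), $\Psi(f_1)\le n^{O(1)}$. Then (3) gives $D(t)\le n^{O(1)}e^{-t/2C}$ for $t\ge1$, and (1) gives $t_{\rm mix}=O(d\log n)$.

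**Worst-case lower bound.** Split $[n]$ into $m=\lfloor n/6\rfloor$ triples and one remaining block. Number the blocks from 1, and let $\theta_i$ be the number of the block containing $i$. Let $x$ contain every root with $\langle\alpha,\theta\rangle>0$. Complete it with a cyclic triangle on each triple, and with a tournament on the large block whose out-degrees differ by at most one. Then $d=\Theta(n^3)$.

The score of $x$ maximizes $\langle\cdot,\theta\rangle$. So every state with this score contains all roots with $\langle\alpha,\theta\rangle>0$, and every move takes place inside one block.

Record the orientations of the triples by signs, all initially $+1$. Each lazy step flips at most one sign, and it flips a given sign with probability $1/(2d)$. After $k$ steps, the covariance of two signs is $(1-2/d)^k-(1-1/d)^{2k}\le0$. Their sum therefore has mean $m(1-1/d)^k$ and variance at most $m$. In equilibrium it has mean 0 and variance $m$. Chebyshev's inequality at $k=\lfloor\frac14d\log m\rfloor$ gives $t_{\rm mix}=\Omega(n^3\log n)$. This proves Theorem 1. ∎

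## 4. In the bulk, all local patterns appear quickly

From now on $\mathbf s\in(1-\delta)\Pi$ and $n$ is large. Positive constants $c,C$ may depend on $\delta$ and change from line to line.

Call a state *rich* if, for a suitable $c=c(\delta)$:

- **(R1)** for all vertices $a\ne b$, at least $cn$ vertices $v$ satisfy $a\to v\to b$;
- **(R2)** for any three vertices with distinct players, each of the eight patterns of arcs between them and a further vertex is realized by at least $cn$ vertices.

Call a set of states *typical* if, from every start and for every $t\ge C/n$, the state $X_t$ lies outside it with probability at most $e^{-cn}$. An intersection of polynomially many typical sets with uniform constants is typical.

**Lemma 4.** The set of rich states is typical.

*Proof.* Write $\Gamma Z(x)=\sum_yw_{xy}(Z(y)-Z(x))^2$ and $N=|V|$.

**A drift criterion.** Suppose that $Z\ge0$ changes by $O(1/n)$ along edges, that $\Gamma Z=O(1)$, and that $LZ\ge n(c-CZ)$ on a typical set. Then $\{Z\ge c'\}$ is typical for some $c'>0$.

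Indeed, for a small constant $\theta$, the function $F=e^{-\theta nZ}$ satisfies
$$LF\le F(-\theta nLZ+C\theta^2n^2).$$
On the typical set, this is at most $-cn^2F$ wherever $Z$ is below a small constant. Wherever $Z$ is above that constant, $F$ is exponentially small. Hence, for $t\ge C/n$,
$$\tfrac d{dt}\mathbb EF(X_t)\le-cn^2\,\mathbb EF(X_t)+e^{-cn}.$$
After a further time $1/n$ we have $\mathbb EF(X_t)\le e^{-cn}$. Markov's inequality proves the criterion.

**Cuts.** Write $\mathbf s=\frac12\sum_{\alpha>0}\beta_\alpha\alpha$ with $|\beta_\alpha|\le1-\delta$, and put $\beta_{-\alpha}=-\beta_\alpha$. Let $\chi_\alpha(x)=1$ if $\alpha\in x$, and $-1$ otherwise.

For $a\in V$, sum over the vertices $b$ with a different player. Both $\sum_b\chi_{a-b}$ and $\sum_b\beta_{a-b}$ equal $2\langle\mathbf s,a\rangle+O(1)$. Summing over $a$ in the smaller side of a cut $(S,S^c)$ of $V$, we find that in every state
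$$\#\{\text{arcs from }S\text{ to }S^c\}\ge\tfrac\delta2|S||S^c|-O(\min(|S|,|S^c|))\ge\tfrac\delta3|S||S^c|.\tag{6}$$

**Proof of (R1).** Fix $a\ne b$. Let $\omega_j$ be $N^{-j}$ times the number of directed walks from $a$ to $b$ with $j$ internal vertices. Put $Z_j=\omega_1+\dots+\omega_j$.

Start with the out-neighbourhood $S$ of $a$, which has size at least $\delta N/4$ by (6). Repeatedly add all vertices having at least $\delta|S|/6$ in-neighbours in $S$. By (6), each round adds at least a fraction $\delta/6$ of $S^c$. After boundedly many rounds, $|S^c|\le\delta N/8$, so $b$ has at least $\delta N/8$ in-neighbours in $S$. Tracing these choices back gives $Z_{j_0}\ge c$ in every state, for some $j_0=j_0(\delta)$.

Let $2\le j\le j_0$, and consider a walk $a,v_1,\dots,v_j,b$. Discard the $O(N^{j-1})$ walks in which an internal vertex shares its player with another vertex of the walk. At most $N^j\omega_{j-1}$ of the remaining walks have $a\to v_2$. For each of the others, $av_1v_2$ is a triangle, and reversing it creates the walk $a,v_2,\dots,v_j,b$. Each existing walk is destroyed at rate $O(n)$. Therefore
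$$LZ_{j-1}\ge N(Z_j-CZ_{j-1})-C.$$
The $O(n^2)$ generators involving the player of $a$ or $b$ change $Z_{j-1}$ by $O(1/n)$. All others change it by $O(1/n^2)$. So the drift criterion applies, and downward induction on $j$ shows that $\{Z_1\ge c\}$ is typical.

**Proof of (R2).** Fix three vertices and a pattern. Now let $Z_j$ be the fraction of vertices that belong to other players and differ from the pattern in at most $j$ arcs. Then $Z_3\ge1/2$.

Under (R1), a wrong arc is reversed at rate at least $cn$ by triangles that leave the other two arcs alone. Hence $LZ_{j-1}\ge cnZ_j-CnZ_{j-1}$ on a typical set. Only $O(n^2)$ generators change $Z_{j-1}$, each by $O(1/n)$. Apply the drift criterion three times. ∎

## 5. Contraction at rate $n$

Write $\mathcal E_t$ and $G_t=-\mathcal E_t'$ for the values at $f_t$.

**Proposition 5.** For $t\ge t_0\ge C/n$,
$$\mathcal E_t\le Ce^{-cn(t-t_0)}\mathcal E_{t_0}+e^{-cn}.$$

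The proof has three ingredients. A five-vertex inequality gains a factor $n$ at a triangle, unless nearby triangles have ratios far from 1. An entropy bound shows that such triangles are rare. Finally, the dynamics quickly separates any two triangles, so these exceptional triangles cannot stay clustered.

Put $g=\sqrt f$ and $z(e)=\min\{|\sqrt{r_e}-1|,1\}$. We will use the fact that a jump $(x,y)\to(x',y')$ contributes to $G$ at least
$$\frac{(g(x)g(y')-g(y)g(x'))^2}{g(x)g(y)}.\tag{7}$$

### 5.1 Two local estimates

**Lemma 6.** Suppose $x$ induces out-degrees $1,2,2,2,3$ on five vertices with distinct players. Let $\mathcal F$ be the interchange graph of this five-vertex tournament, with all other roots fixed. Then $x$ has four neighbours $y_0,\dots,y_3$ in $\mathcal F$. If $z(x,y_i)<1/2$ for $i=1,2,3$, then
$$f(x)\,z(x,y_0)^2\le C\sum_{\square\subset\mathcal F}G_\square.$$

*Proof.* The graph $\mathcal F$ is bipartite, since each move reverses three arcs. Its degree is $\binom53-3\binom22-\binom32=4$.

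It has 14 states. To count them, let $v$ and $p$ have out-degrees 1 and 3. There are two states with $v\to p$. Otherwise, choose the vertex that $v$ beats and the vertex that beats $p$. This gives $3\cdot2$ states in which they coincide and 6 in which they differ.

By (F1), the states are $x$, the four $y_i$, the six second common neighbours $y_{ij}$ of $y_i$ and $y_j$, and three others. Again by (F1), the labels $ij$ of the neighbours of each of these three form a 4-cycle on $\{0,1,2,3\}$, and the three cycles are different. So we may name them $o_1,o_2,o_3$, with $o_j$ adjacent to $y_{0i},y_{ij},y_{jk},y_{k0}$ whenever $\{i,j,k\}=\{1,2,3\}$.

Normalize $f(x)=1$. Put $u=\log g$, $u_i=u(y_i)$ and $\eta^2=\sum_{\square\subset\mathcal F} G_\square$. We may assume $\eta\le1$. Write $\approx$ for equality up to $O(\eta)$.

Let $h$ be the alternating sum of $u$ around a square. By (7), $G_\square\ge g(x')g(y')h^2$ for each edge $x'y'$ of the square. So $h\approx0$ whenever $u=O(1)$ at both ends of some edge of the square.

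By hypothesis $u_1,u_2,u_3=O(1)$. The squares at $x$ thus give $u(y_{ij})\approx u_i+u_j$ for all $0\le i<j\le3$. For $\{i,j,k\}=\{1,2,3\}$, the squares $y_j,y_{ij},o_j,y_{jk}$ and $y_i,y_{ij},o_j,y_{0i}$ then give
$$u_i+u_j+u_k\approx u(o_j)\approx u_0+u_i+u_j.$$
Hence $u_k\approx u_0$ for every $k$, and $u=O(1)$ throughout $\mathcal F$. Finally, the square $o_1,y_{12},o_2,y_{03}$ gives $6u_0\approx4u_0$. So $z(x,y_0)\le C|u_0|\le C\eta$. ∎

For distinct triangle edges $e,e'$ at the same state with $j$ players in common, put $\kappa(e,e')=n^{j-3}$. Then $\sum_{e'}\kappa(e,e')\le C$. Summing over the triangle edges leaving $X_t$, define
$$Y_t=\sum_ez_t(e)^2,\qquad R_t=\sum_{e\ne e'}\kappa(e,e')z_t(e)^2z_t(e')^2.$$
Let $\mathcal E^{\rm cl}_t$ be the part of $\mathcal E_t$ that comes from clovers. Every edge has an orientation with $r_e\le1$, on which $z$ is not truncated. Hence
$$\mathbb EY_t\le\mathcal E_t\le2\mathbb EY_t+\mathcal E_t^{\rm cl}.\tag{8}$$

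**Lemma 7.** For $t\ge C/n$,
$$\mathbb EY_t\le\frac CnG_t+C\,\mathbb ER_t+e^{-cn},\qquad \mathcal E^{\rm cl}_t\le\frac Cn(G_t+\mathcal E_t)+e^{-cn}.$$

*Proof.* Let $e$ be a triangle $abp$ at a rich state. By (R2), there are at least $cn^2$ pairs $(v,v')$ with distinct players such that, among $a,b,p$, the vertex $v$ beats only $a$ and $v'$ beats only $b$. These five vertices have out-degrees $1,2,2,2,3$. Lemma 6 gives
$$f(x)z(e)^2\le C\sum_{\square\subset\mathcal F}G_\square+4f(x)z(e)^2\sum_{e'}z(e')^2,$$
where $e'$ runs over the other three edges of $\mathcal F$ at $x$.

Average over $(v,v')$, and sum over $e$ and rich $x$. A given $e'$ occurs for a fraction $O(\kappa(e,e'))$ of the pairs. Every square of $\mathcal F$ involves at least four players, so it occurs for only $O(n)$ tuples $(x,e,v,v')$. With Lemma 4, this proves the first bound.

For the second, take a clover edge $xy$ with $\eta=g(x)-g(y)\ge0$. Edges with $x$ not rich contribute at most $e^{-cn}$ in total. So let $x$ be rich, and let $2a\in x$ be the long root of the clover.

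By (R1) applied to $a$ and $-a$, there are at least $cn$ vertices $v$ with $a\pm v\in x$. So the edge lies in at least $cn$ crystals with $x=U_\sigma$ and $y=U_0$. In each of them,
$$\eta^2\le4\big(g(W_+)-g(x)\big)^2+6G_{\mathcal C}.$$
This is clear if $g(W_+)\ge g(x)+\eta/2$. Otherwise, (7) for the jump $(U_\sigma,W_+)\to(U_0,U_\sigma)$ is at least $\eta^2/6$. Average over these crystals and sum over clovers. Each triangle edge lies in at most one crystal, so the bound follows. ∎

### 5.2 Proof of Proposition 5

Let $t_0\ge C/n$, $T=K/n$ and $t_1=t_0+T$. The constant $K\ge1$ is chosen at the end, and the constants $C$ below do not depend on it. Put
$$\Delta=\mathcal E_{t_0}-\mathcal E_{t_1}+\frac{K\mathcal E_{t_0}+G_{t_0}}n+e^{-cn}.$$
By Lemma 7, $\mathcal E_{t_0}^{\rm cl}\le C\Delta$.

**Step 1: ratios are nearly constant along strands.** Start a *strand* at each triangle edge leaving $X_{t_0}$. When the walk jumps from $x$ to $x'$, update a strand at $(x,y)$ as follows.

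- If $xx'$ and $xy$ span a square, move it to the opposite edge $(x',y')$.
- If $x'=y$ and the edge is unlocked, move it to $(y,x)$.
- Otherwise the walk has moved within the strand's crystal, and the strand dies.

Distinct live strands remain distinct, and each dies at rate at most 4.

Give a live strand the value $z_t$ of its current edge, and give a dead strand the value 0. Define
$$\xi_t=\sum_{\text{strands}}(\text{value at }t-\text{value at }t_0)^2+\sum_{\text{triangle edges }e\text{ at }X_t\text{ with no strand}}z_t(e)^2.$$
We claim that
$$\mathbb E\xi_t\le C\Delta\qquad(t_0\le t\le t_1).\tag{9}$$

Let $Q$ be the transition matrix of the edge chain over time $t-t_0$. Consider the measure
$$M(e,e')=f_{t_0}(e^-)\,w_{e'}Q(e',e).$$
Since $w$ is invariant and $Q$ couples two copies of the walk, the marginals of $M$ are $w_ef_{t_0}(e^-)$ and $w_{e'}f_t(e'^-)$.

Let $a=\sqrt{r_e}$ at time $t_0$ and $b=\sqrt{r_{e'}}$ at time $t$. The coupling property also shows that, under $M$, the conditional mean of $a^2$ given $e'$ is $b^2$. Therefore
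$$\mathcal E_{t_0}-\mathcal E_t=2M[b-a]=M\big[(a-b)^2/b\big]\ge\tfrac12M\big[(z_{t_0}(e)-z_t(e'))^2\big].\tag{10}$$
The last step uses $(a\wedge2-b\wedge2)^2\le2(a-b)^2/b$.

The sub-Markov transition matrix $Q^0$ of a strand is symmetric, and $Q^0\le Q$. Hence $M^0(e,e')=f_{t_0}(e^-)Q^0(e,e')$ satisfies $M^0\le M$. Put $M^1=M-M^0$. Its first marginal accounts for the clover edges and the strands that die, so
$$M^1[z_{t_0}(e)^2]\le\mathcal E^{\rm cl}_{t_0}+4T\mathcal E_{t_0}\le C\Delta.$$
By (10), also $M^1[z_t(e')^2]\le C\Delta$. Now (9) follows from
$$\mathbb E\xi_t\le M^0[(z_{t_0}-z_t)^2]+M^1[z_{t_0}^2]+M^1[z_t^2].$$

**Step 2: few ratios are far from 1.** We claim that
$$n^{-3}\,\mathbb EY_{t_0}^2\le C\mathcal E_{t_0}/K+C\Delta.\tag{11}$$
For a fixed state $x'$, and with $r=f_t(y)/f_t(x)$,
$$-\frac d{dt}P_{t_1-t}(f_t\log f_t)(x')=\sum_xP_{t_1-t}(x',x)f_t(x)\sum_yw_{xy}(r\log r-r+1).$$
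We have $r\log r-r+1\ge(\sqrt r-1)^2$ and $f_{t_0}\le1$, and $P_t$ is symmetric. Integrating in $t$ therefore gives
$$\mathbb E\Big[\int_{t_0}^{t_1}Y_t\,dt\ \Big|\ X_{t_1}\Big]\le\log\frac1{f_{t_1}(X_{t_1})}.$$
Since $|\Omega|\le2^{n^2}$, the expected excess of the right side over $2n^2$ is at most $e^{-n^2}$. Thus
$$\frac1T\int_{t_0}^{t_1}\mathbb E[Y_tY_{t_1}]\,dt\le\frac{2n^3}K\mathcal E_{t_0}+e^{-cn}.$$
Also $Y_{t_0}\le2Y_t+2\xi_t$, and all these variables are $O(n^3)$. So $Y_{t_0}^2\le4Y_tY_{t_1}+Cn^3(\xi_t+\xi_{t_1})$. Averaging over $t$ and using (9) proves (11).

**Step 3: strands separate.** Take two distinct live strands with $j$ players in common. A strand changes its players only through a square (S2). In that case it has two players in the reversed triangle, and it exchanges one of them for the third.

One jump increases $j$ by at most 1. This is clear if only one strand changes its players. If both do, they have one or two common players inside the reversed triangle, both before and after the jump.

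If the reversed triangle has a player outside both strands, then $j$ does not increase. Indeed, either only one strand gains that player, or both had the same two players in the triangle. So $j$ increases at rate $O(1)$.

Now suppose that $j\ge1$ and the state is rich. Write the first strand as $abp$, where the player of $a$ is shared. By (R2) and (S2), at least $cn$ triangles through the root $a-b$ replace $a$ by a vertex whose player is outside both strands. The same holds for the root $p-a$. The second strand misses one of these two roots, and the corresponding moves leave its triangle unchanged. So $j$ decreases at rate at least $cn$.

Let $\phi=(\theta n)^j$ for a small constant $\theta$, and let $\phi=0$ once either strand has died. At rich states, the drift of $\phi$ is at most
$$C\theta n\phi-cn\phi\mathbf 1_{j\ge1}\le-c'n\phi+Cn.$$
At other states, the drift is polynomially bounded. While both strands live, $\phi$ is comparable to $n^3\kappa$.

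Let $\hat R_t$ be the sum, over ordered pairs of distinct live strands, of their current $\kappa$ times the product of their squared *initial* values. Apply Gronwall's inequality to each pair, conditionally on $X_{t_0}$, and use Lemma 4. Since $\sum_{e'}\kappa(e,e')\le C$, we obtain
$$\mathbb E\hat R_t\le Ce^{-cn(t-t_0)}\mathbb EY_{t_0}+Cn^{-3}\mathbb EY_{t_0}^2+e^{-cn}.$$
The same bound on $\sum\kappa$, together with $0\le z\le1$, gives $R_t\le4\hat R_t+C\xi_t$. By (9) and (11),
$$\frac1T\int_{t_0}^{t_1}\mathbb ER_t\,dt\le C\mathcal E_{t_0}/K+C\Delta.\tag{12}$$

**Step 4: conclusion.** By (8) and (9), $\mathcal E_{t_0}\le4\mathbb EY_t+C\Delta$ for $t\in[t_0,t_1]$. Average over $t$, and apply Lemma 7 and (12). Since $\int_{t_0}^{t_1}G_t\,dt\le\Delta$, we get
$$\mathcal E_{t_0}\le C\mathcal E_{t_0}/K+C\Delta.$$
Fix $K\ge 2C$. For large $n$, this gives
$$\mathcal E_{t_0}\le C(\mathcal E_{t_0}-\mathcal E_{t_0+T})+CG_{t_0}/n+e^{-cn}.$$
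Average over $t_0\in[t,t+T]$, and use that $\mathcal E$ is nonincreasing:
$$\mathcal E_{t+2T}\le C(\mathcal E_t-\mathcal E_{t+2T})+e^{-cn}.$$
So $\mathcal E_{t+2T}\le\frac C{C+1}\mathcal E_t+e^{-cn}$. Iterating proves the proposition. ∎

## 6. Proof of Theorem 2

### Upper bounds

We have $d=\Theta(n^3)$, because $|\mathbf s|\le(1-\delta)|\rho|$. Also $\mathcal E\le2d$ always, and $\lambda\ge c$ by §3. Proposition 5 and (3) give
$$D(t)\le Cn^{3/2}e^{-cnt}+e^{-cn}.$$
The standard bound $e^{-\lambda}\le2D(1)$ now yields $\lambda\ge cn$. Hence $t_{\rm rel}=O(n^2)$, and (1) gives $t_{\rm mix}(\varepsilon)=O(n^2\log n)$.

### A local Poincaré inequality

**Lemma 8.** For $t\le1$ and every function $u$, we have ${\rm Var}\,u(X_t)\le Ct\,\mathbb E\,\Gamma u(X_t)$.

*Proof.* Use the reciprocal weights:
$$\tilde\Gamma u(x)=\sum_{y\sim x}w_{xy}^{-1}(u_y-u_x)^2,\qquad\text{so that}\qquad\tilde\Gamma\le\Gamma\le4\tilde\Gamma.$$
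Let $\tilde\Gamma(\cdot,\cdot)$ be the associated bilinear form. If $u_x=0$, the value of $L\tilde\Gamma u-2\tilde\Gamma(u,Lu)$ at $x$ is
$$\sum_{y\sim x}\sum_{y'\sim y}\Big[\frac{w_{xy}}{w_{yy'}}(u_{y'}-u_y)^2-2\frac{w_{yy'}}{w_{xy}}u_y(u_{y'}-u_y)\Big]+\sum_{y\sim x}\sum_{x'\sim x}\frac{w_{xx'}}{w_{xy}}(2u_yu_{x'}-u_y^2).$$
The terms with $y'=x$ or $x'=y$ are nonnegative. Group the others by cells.

- A square $x,y,y',x'$ contributes a positive multiple of $(u_{y'}-u_y-u_{x'})^2$.
- A crystal with $x=U_0$ contributes $\sum_{\sigma,\tau}(2b_{\sigma\tau}^2-a_\sigma b_{\sigma\tau}+a_\sigma^2/2)\ge0$, where $a_\sigma=u(U_\sigma)$ and $b_{\sigma\tau}=u(W_\tau)-u(U_{-\sigma})$.
- A crystal with $x=U_+$ contributes a fixed quadratic form in five variables. When $u(W_\pm)=0$, this form equals
$$3u(U_-)^2-4u(U_-)u(U_0)+2u(U_0)^2+u(W_0)^2,$$
which is positive definite. So the full form is at least $-C(u(W_+)^2+u(W_-)^2)$.

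The other positions in a crystal are symmetric to these. Each triangle edge lies in at most one crystal, so $L\tilde\Gamma u-2\tilde\Gamma(u,Lu)\ge-C\tilde\Gamma u$.

Differentiating $P_{t-t'}\tilde\Gamma(P_{t'}u)$ in $t'$ now gives $\tilde\Gamma(P_tu)\le e^{Ct}P_t\tilde\Gamma u$. The lemma follows from the identity ${\rm Var}\,u(X_t)=\int_0^tP_{t-t'}\Gamma(P_{t'}u)(x_0)\,dt'$. ∎

### Lower bounds

Let $\bar\chi_\alpha=\chi_\alpha-\mu(\chi_\alpha)$. Each root is reversed at rate $O(n)$, and each move reverses three roots. By reversibility,
$$\langle\bar\chi_\alpha,-L\bar\chi_\alpha\rangle_\mu\le Cn\,{\rm Var}_\mu\chi_\alpha,\qquad\sum_{\alpha>0}\langle\bar\chi_\alpha,-L\bar\chi_\alpha\rangle_\mu=6d.$$
Hence $\sum_{\alpha>0}{\rm Var}_\mu\chi_\alpha\ge cn^2$ and $\lambda\le Cn$. Thus $t_{\rm rel}=\Theta(n^2)$.

Jensen's inequality in the spectral decomposition gives
$$\sum_{\alpha>0}\langle\bar\chi_\alpha,P_t\bar\chi_\alpha\rangle_\mu\ge cn^2e^{-Cnt}.$$
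Take $t=c'\log n/n$ with $c'$ small. Then for some start $x_0$, the function $h=\sum_{\alpha>0}\bar\chi_\alpha(x_0)\bar\chi_\alpha$ satisfies $\mathbb Eh(X_t)\ge n^{3/2}$, whereas $\mu(h)=0$.

Since $\Gamma h\le Cd$, Lemma 8 and $\lambda\ge cn$ show that the variance of $h$ is $O(n^2\log n)$ under both laws. So $D(c'\log n/n)\to1$. By (1), $t_{\rm mix}(1-\varepsilon)=\Omega(n^2\log n)$.

### Cutoff

Let $t_*$ satisfy $D(t_*)=1-\varepsilon/2$. We have shown that $t_*=\Theta(\log n/n)$. Constants may now depend on $\varepsilon$.

Fix any start. Let $H_t$ and $\mathcal V_t$ be the mean and variance of $\log(f_t/\mu)$ under $f_t$. Summing over unoriented edges,
$$-H_t'=\sum_{xy}w_{xy}(f_t(y)-f_t(x))\log\frac{f_t(y)}{f_t(x)}\ge\mathcal E_t.$$
For $a,b>0$ and $\ell=\log(b/a)$, we have $(a+b)\ell^2\le(2+|\ell|)(b-a)\ell$. Lemma 8 and (F2) therefore give
$$\mathcal V_t\le C\frac{\log^2n}n(-H_t')\qquad(t_*\le t\le t_*+1/n).$$
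On this interval, (F3) gives $\sqrt{\mathcal V_t}\ge\varepsilon H_t/2-1$. Hence
$$H_t'\le-\frac{cn}{\log^2n}\,(\varepsilon H_t/2-1)_+^2.$$
Integrating yields $H_{t_*+1/n}\le C\log^2n$.

Since $\mathcal E_t$ is nonincreasing and at most $-H_t'$, it follows that $\mathcal E_{t_*+2/n}\le Cn\log^2n$. By Proposition 5, $\mathcal E_t=o(n)$ at $t=t_*+C\log\log n/n$. Then (3) and $\lambda\ge cn$ give $D(t)=o(1)$.

Finally, (1) gives
$$D^{\rm lazy}\big(\lceil2dt_*+Cn^2\log\log n\rceil\big)=o(1),\qquad D^{\rm lazy}\big(\lfloor2dt_*-n^2\rfloor\big)\ge1-\varepsilon/2-o(1).$$
This proves the window bound and completes the proof of Theorem 2. ∎
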